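\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\HK}{{\rm HK}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\one}{\vec{1}}
\newcommand{\zero}{\vec{0}}

\begin{document}

\title[Compact and locally compact nilspaces]{On the structure theory of compact and locally compact nilspaces}
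\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact nilspace of finite rank is finitely covered by the product of a connected nilmanifold and a finite nilspace. This answers a question of Candela, Gonz\'alez-S\'anchez and Szegedy. More precisely, the compact nilspaces of finite rank are exactly the flat bundles of finite nilspaces over toral nilspaces. An arbitrary compact nilspace is the quotient, by a free action of a profinite group, of the product of an inverse limit of connected nilmanifolds and a profinite nilspace.

The proofs rest on descending abelian extensions along the fibers of a fibration. By the same method we prove the Gleason--Yamabe theorem for nilspaces: every compact subset of a locally compact nilspace lies in an open subnilspace which is an inverse limit of Lie-fibered nilspaces.
\end{abstract}

\maketitle
\tableofcontents

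\section{Introduction}

\subsection{General background}

\emph{Nilspaces} were introduced by Antol\'in Camarena and Szegedy \cite{ACS12}, following Host and Kra \cite{HK08}. They govern the Gowers norms on compact abelian groups \cite{CS22}, the Host--Kra factors of ergodic actions \cite{CS23} and the minimal systems of finite degree \cite{GGY18}. A nilspace of degree $1$ is an abelian group whose origin has been forgotten, and a nilspace of degree $s$ is assembled from $s$ abelian groups, its \emph{structure groups}. Two classical facts organize the theory in degree $1$. A compact abelian Lie group is the product of a torus and a finite group, and a locally compact abelian group is an inverse limit of Lie groups. This paper establishes their counterparts in every degree.

A compact nilspace is an inverse limit of nilspaces of \emph{finite rank}, that is, with compact Lie structure groups. If these groups are tori, the nilspace is called \emph{toral} and is a nilmanifold \cite{ACS12, GMVII, GMVIII}. If they are disconnected it need not be a nilmanifold \cite[Example 6]{HK08}. The best descriptions of the general case are due to Candela, Gonz\'alez-S\'anchez and Szegedy. They proved that a nilspace of finite rank is a quotient of a free nilspace \cite{CGS23}, that it is a factor of a possibly disconnected nilmanifold \cite{CGS25}, and that it embeds in a toral nilspace \cite{CGS26}. The last result settles the Jamneshan--Tao conjecture.

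These descriptions do not separate the connected part of a nilspace from its finite part. In \cite[Section 3]{CGS25} the same authors single out as the ideal situation that every nilspace of finite rank be a factor of the \emph{product} of a toral nilspace and a finite one, and they leave open whether this is true. They obtain a weaker decomposition, in which a finite group splits off from the top layer of each canonical factor. We show that the answer is positive and that the factor map can be taken to be a finite regular covering. This follows from a description of all nilspaces of finite rank in terms of nilmanifolds, finite nilspaces and monodromy (Theorem \ref{thm:finite rank}). We then remove the assumption of finite rank (Theorem \ref{thm:compact}).

\emph{Locally compact} nilspaces were introduced in \cite{CGS23}. The structure theorems proven there assume that the nilspace is compact or that its structure groups are compactly generated Lie groups. We reduce the general case to the latter one (Theorem \ref{thm:GY}), as the Gleason--Yamabe theorem \cite{Yam53} does for locally compact groups.

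Our method is the relative one of Gutman and Liang \cite{GL20}, who build on Gutman, Manners and Varj\'u \cite{GMVI, GMVII, GMVIII}. One regards a fibration as a family of nilspaces over a base which need not be a nilspace, solves cocycle equations along the fibers, and divides by the resulting straight classes \cite[Section 3]{GL20}. Different fibers are compared by a covering homotopy \cite[Section 4]{GL20}, an idea going back to Rees \cite{R78}. We add three steps. First, along finite fibers, where cocycles are not small, the equations can be solved after dividing the structure group by a finite subgroup. Second, lifting paths of \emph{cubes} turns the isomorphisms between fibers into a product decomposition. Third, over a noncompact base it suffices to solve the equations above one compact set, which can be chosen before the fibration.

\subsection{Cubespaces and nilspaces}

We recall what is needed and refer to \cite{Can17a, Can17b, GMVI} for details.

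\begin{definition}
A {\bf cubespace} is a set $X$ with sets of {\bf cubes} $C^k(X)\subseteq X^{\{0,1\}^k}$, $k\geq 0$, where $C^0(X)=X$. Cubes are required to remain cubes when precomposed with a map $\{0,1\}^\ell\to\{0,1\}^k$ all of whose coordinates have the form $0$, $1$, $\omega_i$ or $1-\omega_i$. An arbitrary map $\{0,1\}^k\to X$ is a {\bf configuration}. A {\bf $k$-corner} is a map $\{0,1\}^k\setminus\{\one\}\to X$ which is a cube on each face $\{\omega_i=0\}$.

A {\bf morphism} is a map sending cubes to cubes. A morphism $f\colon X\to Y$ is a {\bf fibration} if, whenever the image of a corner $\lambda$ extends to a cube $d$ of $Y$, the corner $\lambda$ extends to a cube above $d$. We call $X$ an {\bf $s$-nilspace} if $C^1(X)=X^2$, every corner extends to a cube, and this completion is unique for $(s+1)$-corners.

A nilspace with a locally compact topology is a {\bf locally compact nilspace} if each $C^k(X)$ is closed and the restriction map from $k$-cubes to $k$-corners is open \cite[Definition 2.1]{CGS23}. For compact $X$ openness is automatic.
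\end{definition}

Subsets, products, fiber products and inverse limits carry the obvious cubes. We write $[c_0,c_1]$ for the concatenation of two configurations along any one axis. The following algebraic facts are standard \cite[Chapter 3]{Can17b}, \cite[Sections 6 and 7]{GMVI}.
\begin{enumerate}
\item[(N1)] Let $f\colon X\to Y$ be a fibration, $d\in C^k(Y)$, and $S$ a possibly empty union of faces with a common vertex. A lift of $d|_S$ which is a cube on each of these faces extends to a cube above $d$.
\item[(N2)] A configuration in an $s$-nilspace is a cube if all its faces of dimension at most $s+1$ are cubes.
\item[(N3)] If $[c_0,c_1]$ and $[c_1,c_2]$ are cubes of a nilspace, so is $[c_0,c_2]$.
\item[(N4)] If $f$ and $g\circ f$ are fibrations, so is $g$.
\end{enumerate}

A bijection of a nilspace $X$ is an {\bf $i$-translation} if applying it on a face of codimension $i$ of a cube always gives a cube. The $i$-translations form a group $\Aut_i(X)$.

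Let $N=N_0=N_1\supseteq N_2\supseteq\cdots\supseteq N_{s+1}=\{e\}$ be groups with $[N_i,N_j]\subseteq N_{i+j}$. The {\bf Host--Kra cube group} $\HK^k(N_\bullet)$ is generated by the configurations $[g]_F$, equal to $g\in N_i$ on a face $F$ of codimension $i$ and to $e$ elsewhere. A coset space $N/\Lambda$ is given the images of these cubes. For an abelian group $A$ we write $\cD_j(A)$ for the nilspace given by $A=N_j$ and $N_{j+1}=0$. Its cubes are the polynomials of degree at most $j$ on $\{0,1\}^k$, or equivalently the maps whose alternating sum on every $(j+1)$-dimensional face vanishes.

\subsection{Extensions and towers}

\begin{definition}\label{def:extension}
Let $B$ be a locally compact nilspace, $A$ a locally compact abelian group and $j\geq1$. An {\bf extension of degree $j$} of $B$ by $A$ is a locally compact space $E$ with a cubespace structure, a continuous free action of $A$, and a continuous open morphism $p\colon E\to B$, such that:
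\begin{enumerate}
\item for every $k\geq 0$ the map $p\colon C^k(E)\to C^k(B)$ is onto, and its fibers are the orbits of $C^k(\cD_j(A))$;
\item the {\bf discrepancy} $D$ is continuous.
\end{enumerate}
Here $D$ is defined on the configurations $u\colon\{0,1\}^{j+1}\to E$ lying above cubes. Writing $u=c+\beta$ with $c$ a cube, one puts $D(u)=\sum_\omega(-1)^{|\omega|}\beta(\omega)\in A$.

A {\bf tower} of {\bf height} $h$ is a composition of $h$ extensions. It is a {\bf compact tower} if all its groups are compact.
\end{definition}

We use the weak structure theorems in the following form.

\begin{theorem}\label{thm:weak}
\begin{enumerate}
\item {\rm \cite{ACS12}, \cite[Section 2]{CGS23}} A locally compact $s$-nilspace $X$ is the top of a tower $X=X_s\to\cdots\to X_0=\{\ast\}$, unique up to isomorphism, in which $X_j\to X_{j-1}$ has degree $j$. Its groups $A_j(X)$ are the {\bf structure groups} of $X$.
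\item {\rm \cite[Theorem 7.19]{GMVI}, \cite[Section 3.3]{Can17b}, \cite[Section 3]{GL20}} A fibration $f\colon X\to Y$ between compact $s$-nilspaces is a compact tower of extensions of degrees $s,\dots,1$. Its groups $A_j(f)$ are the structure groups of every fiber, and $f$ induces exact sequences
$$0\to A_j(f)\to A_j(X)\to A_j(Y)\to0.$$
\end{enumerate}
\end{theorem}

In (1) the discrepancy is continuous because it is, up to sign, the difference between $u(\one)$ and the completion of the other vertices. In (2) it is a map between compact spaces with a closed graph.

We call $X$ {\bf compactly generated} if all $A_j(X)$ are compactly generated, and {\bf Lie-fibered} if in addition they are Lie groups. Thus the nilspaces of finite rank are the compact Lie-fibered ones. A {\bf free nilspace} is a finite product of nilspaces $\cD_j(\bZ)$ and $\cD_j(\bR)$. We need three more known results.

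\begin{theorem}\label{thm:known}
\begin{enumerate}
\item {\rm \cite[Theorem 2.7.3]{Can17a}} A compact $s$-nilspace is the inverse limit of a sequence of compact Lie-fibered $s$-nilspaces and fibrations.
\item {\rm \cite[Theorem 2.9.17, Remark 2.9.19]{Can17a}} The toral $s$-nilspaces are the nilmanifolds $N/\Lambda$, where $N_\bullet$ is a filtration as above of a Lie group by closed, connected and simply connected subgroups, and $\Lambda\cap N_i$ is a lattice in $N_i$ for every $i$.
\item {\rm \cite[Theorem 4.1]{CGS23}} An extension of degree $s$ of a free $(s-1)$-nilspace $F$ by a compactly generated abelian Lie group $A$ is isomorphic to $F\times\cD_s(A)$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are due to \cite{ACS12}. Whenever we write a toral nilspace as $N/\Lambda$, we mean a presentation as in (2).

\subsection{Splitting theorems for compact nilspaces}

Let $N/\Lambda$ be a toral nilspace and $W$ a finite nilspace. A {\bf monodromy} is a homomorphism $\theta\colon\Lambda\to\Aut_1(W)$ with $\theta(\Lambda\cap N_i)\subseteq\Aut_i(W)$ for all $i\geq 1$. The {\bf flat bundle} $N\times_\theta W$ is the quotient of $N\times W$ by the action
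$$\lambda.(g,w)=(g\lambda^{-1},\theta(\lambda)w)$$
of $\Lambda$. Its cubes are the images of the cubes of $N\times W$. Our first main result is the following.

\begin{theorem}\label{thm:finite rank}
Let $X$ be a compact Lie-fibered $s$-nilspace. Then there are a toral $s$-nilspace $N/\Lambda$, a finite $s$-nilspace $W$ and a monodromy $\theta$ such that:
\begin{enumerate}
\item $X$ is isomorphic to $N\times_\theta W$;
\item for $\Lambda'=\ker\theta$, the natural map
$$N/\Lambda'\times W\to X$$
is a fibration, whose fibers are the orbits of a free action of the finite group $\Lambda/\Lambda'$.
\end{enumerate}
Conversely, every such flat bundle is a compact Lie-fibered $s$-nilspace.
\end{theorem}

Statement (2) answers the question of \cite{CGS25}. By \cite[Theorem 7]{Sze10}, $W$ is the image under a fibration of some $\prod_{j=1}^s\cD_j(B_j)$ with finite groups $B_j$. So $X$ is a finite-to-one factor of $N/\Lambda'\times\prod_j\cD_j(B_j)$, which recovers the main theorem of \cite{CGS25} on factors of nilmanifolds.

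\begin{example}
The covering cannot be omitted. Filter $X=\bR/\bZ$ by $X\supseteq\{0,\frac12\}\supseteq\{0\}$ in degrees $1,2,3$. This nilspace is connected and not toral, so it is not the product of a toral nilspace and a finite one. Addition defines a double covering $\cD_1(\bR/\bZ)\times\cD_2(\{0,\frac12\})\to X$.
\end{example}

The base $N/\Lambda$ comes from the following factorization, applied to $X\to\{\ast\}$.

\begin{theorem}\label{thm:factorization}
Let $f\colon X\to Z$ be a fibration between compact $s$-nilspaces such that all $A_j(f)$ are Lie groups. Then $f=h\circ g$ for fibrations $g\colon X\to Y$ and $h\colon Y\to Z$ of compact $s$-nilspaces, where all $A_j(g)$ are finite and all $A_j(h)$ are tori.
\end{theorem}

The relative form allows us to pass to inverse limits. Call a nilspace {\bf profinite} if it is an inverse limit of finite nilspaces.

\begin{theorem}\label{thm:compact}
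Let $X$ be a compact $s$-nilspace. Then there are an inverse limit $\widehat Y$ of toral $s$-nilspaces, a profinite $s$-nilspace $W$, and a profinite group $\Delta$ acting continuously by $1$-translations on both, freely on $\widehat Y$, with the following property. There is a fibration $\widehat Y\times W\to X$ whose fibers are the orbits of the diagonal action of $\Delta$.
\end{theorem}

\begin{remark}
Fibrations preserve the Haar measures on cubes \cite[Corollary 2.2.7]{Can17a}, which embeddings in general do not. Hence every average over the cubes of a compact nilspace may be computed on a product in which the connected and the profinite coordinates are independent. This applies to the nilspaces underlying Host--Kra factors \cite{CS23} and minimal systems of finite degree \cite[Theorem 7.14]{GGY18}. We do not claim that the group action lifts to the product.
\end{remark}

\subsection{The Gleason--Yamabe theorem for nilspaces}

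\begin{theorem}\label{thm:GY}
Let $X$ be a locally compact $s$-nilspace.
\begin{enumerate}
\item Every compact subset of $X$ lies in an open and closed subset which, with the induced cubes, is a compactly generated $s$-nilspace.
\item If $X$ is compactly generated, then $X\cong\varprojlim Y^n$ for a sequence of Lie-fibered $s$-nilspaces $Y^n$, where all the maps $X\to Y^n$ and $Y^{n+1}\to Y^n$ are proper fibrations.
\end{enumerate}
\end{theorem}

In particular, every connected locally compact nilspace is an inverse limit of Lie-fibered ones. Each $Y^n$ is a factor of a free nilspace \cite[Theorem 4.4]{CGS23}, and the fibers of $X\to Y^n$ are described by Theorem \ref{thm:compact}. In degree $1$ one can dispense with (1) by allowing arbitrary Lie groups. Example \ref{ex:not proLie} shows that this fails in degree $2$.

\subsection{Conventions}
All spaces are Hausdorff and second countable, and each locally compact space carries a fixed compatible metric $d$. Morphisms and fibrations are continuous, except in Subsection \ref{subsec:extending}, where continuity is mentioned when it is meant. Maps are applied to configurations vertex by vertex. For an abelian group $A$ we write $A[m]=\{a\in A: ma=0\}$.

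\subsection{Structure of the paper}
Section \ref{sec:descent} contains the tools common to all the proofs. Theorems \ref{thm:factorization} and \ref{thm:finite rank} are proven in Section \ref{sec:finite rank}, and Theorem \ref{thm:compact} in Section \ref{sec:compact}. Section \ref{sec:GY}, which does not depend on these two sections, contains the proof of Theorem \ref{thm:GY}.

\section{Descending extensions along fibers}\label{sec:descent}

\subsection{Elementary properties of extensions}

Let $p\colon E\to B$ be an extension of degree $j$ by $A$. For $x,x'$ in one fiber, the difference $x'-x\in A$ is the discrepancy of the configuration equal to $x'$ at $\zero$ and to $x$ elsewhere. It is therefore continuous.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A configuration above a cube is a cube if and only if all its $(j+1)$-dimensional faces have discrepancy $0$. The map $p$ is a fibration. If $B$ is an $s$-nilspace, then $E$ is a locally compact $\max(s,j)$-nilspace.
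\item If $[u_0,u_1]$ and $[u_1,u_2]$ lie above $(j+1)$-cubes, then
$$D([u_0,u_2])=D([u_0,u_1])+D([u_1,u_2]).$$
\item The pullback of $p$ along a morphism of locally compact nilspaces is an extension. For a closed subgroup $A'\leq A$, so are $E\to E/A'$ and $E/A'\to B$.
\item If $A$ is compact, then $p$ is proper. If $A$ is a Lie group, then $p$ has continuous local sections.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion restates the description of the cubes of $\cD_j(A)$. A corner above a cube $d$ differs from a lift of $d$ by a corner of $\cD_j(A)$. The latter can be completed, uniquely in dimension greater than $j$. So $p$ is a fibration and $E$ is a nilspace of the stated degree. Its cube sets are closed by the first assertion.

For openness, let $c\in C^k(E)$ and let $\lambda_i$ be corners converging to the corner of $c$. Complete $p\lambda_i$ to cubes $d_i\to pc$. Extend $\lambda_i$ to a configuration $u_i$ above $d_i$ with $u_i(\one)\to c(\one)$. If $k\leq j$, then $u_i$ is a cube. Otherwise the completion of $\lambda_i$ above $d_i$ differs from $u_i$ at $\one$ by the discrepancy of a face of $u_i$, up to sign. This discrepancy tends to $0$.

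(2) Choose cubes $[v_0,v_1]$ and $[v_1,v_2]$ with the same projections, using (N1). By (N3), $[v_0,v_2]$ is a cube. If $a_i$ is the alternating sum of $u_i-v_i$, the three discrepancies are $a_0-a_2$, $a_0-a_1$ and $a_1-a_2$.

(3) This is immediate for pullbacks. For quotients, note that $E\to E/A'$ is open and that its orbit relation is closed, since differences are continuous. So $E/A'$ is locally compact Hausdorff, and convergent sequences of configurations lift to $E$. The axioms now follow from those for $p$.

(4) Since $p$ is open, it is the orbit map of $A$, which is proper when $A$ is compact. A free action of a Lie group with continuous differences has local sections, by the theorems of Gleason \cite{Gle50} and Palais \cite{Pal61}.
\end{proof}

In particular, towers are open fibrations, pullbacks of towers are towers, and compact towers are proper.

\subsection{Flat connections}

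The following notion records the straight classes of \cite{GMVIII, GL20}.

\begin{definition}
Let $p\colon X\to B$ be an extension by $A$ and $\psi\colon B\to Y$ a compact tower. A {\bf connection} along $\psi$ is a morphism $\nabla\colon X\times_YB\to X$ such that
\begin{equation}\label{eq:connection}
p\nabla(x,b)=b,\qquad \nabla(x+a,b)=\nabla(x,b)+a,\qquad \nabla(x,px)=x.
\end{equation}
It is {\bf flat} if $\nabla(\nabla(x,b),b')=\nabla(x,b')$. The {\bf class} of $x$ is the set of all points $\nabla(x,b)$.
\end{definition}

\begin{lemma}\label{lem:descent}
Given a flat connection, there are an extension $p'\colon X'\to Y$ by $A$, of the same degree as $p$, and an isomorphism of extensions $X\cong B\times_YX'$. The projection $X\to X'$ is a tower with the same groups as $\psi$, and its fibers are the classes.
\end{lemma}

\begin{proof}
By flatness and \eqref{eq:connection}, the classes are those of a closed $A$-invariant equivalence relation. Since $\psi$ is proper, the saturation of a compact set is compact. Hence the quotient $X'$ is locally compact Hausdorff and the quotient map $\varphi$ is proper \cite[Chapter I, \S10.4]{Bou}. Each class is mapped by $p$ bijectively onto a fiber of $\psi$. So $(p,\varphi)\colon X\to B\times_YX'$ is a proper continuous bijection, and thus a homeomorphism.

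Let the cubes of $X'$ be the images of cubes. If $c$ and $d$ are cubes of $X$ and $B$ with $\psi pc=\psi d$, then $\nabla(c,d)$ is a cube with image $(d,\varphi c)$. Thus $(p,\varphi)$ is an isomorphism of cubespaces. As cubes of $Y$ lift to $B$, condition (1) of Definition \ref{def:extension} passes from $p$ to $p'$.

The topological conditions pass to $p'$ by properness. For instance, let $u_i\to u$ be configurations in $X'$ above cubes. Lift $p'u_i$ to cubes $d_i$ of $B$. Along a subsequence $d_i\to d$, and then $(d_i,u_i)\to(d,u)$ are configurations in $X$ with the same discrepancies as $u_i$ and $u$. So the discrepancy of $p'$ is continuous. The same argument with points in place of cubes shows that the action is continuous and that $p'$ is open. Finally, $\varphi$ is the pullback of $\psi$ along $p'$.
\end{proof}

\subsection{Averaging along fibers}

Let $R$ be a subset of a nilspace, $V$ an abelian group and $\ell\geq1$. An {\bf $\ell$-cocycle} is a map $\rho\colon C^\ell(R)\to V$, not assumed continuous, such that
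$$\rho([c_0,c_2])=\rho([c_0,c_1])+\rho([c_1,c_2])$$
for concatenations along every axis. It follows that reflecting a cube in one axis changes the sign of $\rho$. An example is $\partial g(c)=\sum_\omega(-1)^{|\omega|}g(c(\omega))$, for any $g\colon R\to V$.

Let $\psi\colon B\to Y$ be an extension of degree $j$ by a compact group $C$. Let $R=\psi^{-1}(T)$ with $T$ compact, and let $\rho$ be an $\ell$-cocycle on $R$. We take means in two situations.
\begin{enumerate}
\item[(a)] $V$ is a finite-dimensional real normed space and $\rho$ is continuous. Then $\bE$ denotes integration against Haar measure.
\item[(b)] $C$ is finite and $V$ is a torus. Put $m=|C|^{4^\ell}$. For a group $H$ of order dividing $m$, let $\bE_{h\in H}v_h$ be the class in $V/V[m]$ of any $v$ with $|H|v=\sum_hv_h$. All identities are then read modulo $V[m]$.
\end{enumerate}
In both cases the mean is additive and translation invariant, fixes constants, and is unchanged when a function is pulled back by a surjective homomorphism. Put
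\begin{equation}\label{eq:g}
H_0=\{\alpha\in C^\ell(\cD_j(C)):\alpha(\zero)=0\},\qquad g(x)=\bE_{\alpha\in H_0}\,\rho(x+\alpha).
\end{equation}
The next lemma is a variant of the averaging over subdivided cubes in \cite{ACS12}. Case (a) is essentially \cite[Theorem 5.1]{GMVII}.

\begin{lemma}\label{lem:averaging}
In both situations, $\rho(c)-\partial g(c)$ depends only on $\psi c$.
\end{lemma}

\begin{proof}
Let $\pi\colon\{0,1,2,3\}^\ell\to\{0,1\}^\ell$ send $0,1$ to $0$ and $2,3$ to $1$ in each coordinate. Let $H$ be the compact group of maps $\beta\colon\{0,1,2,3\}^\ell\to C$ which vanish on $\{0,3\}^\ell$ and are sums of functions of at most $j$ coordinates. For $c\in C^\ell(R)$ and $\beta\in H$, the map $c\pi+\beta$ is a cube on every box $\prod_i\{a_i,b_i\}$, and it equals $c$ on $\{0,3\}^\ell$. By additivity,
$$\rho(c)=\sum_J\bE_{\beta\in H}\,\rho\big((c\pi+\beta)|_J\big),$$
where $J=\prod_iJ_i$ runs over the $3^\ell$ boxes with sides $\{0,1\}$, $\{1,2\}$ or $\{2,3\}$.

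Fix $J$ and choose $r_i\in J_i\cap\{1,2\}$. For $a\in C$ and $1\leq|I|\leq j$, the group $H$ contains the function of $t$ which equals $a$ if $t_i=r_i$ for all $i\in I$, and $0$ otherwise. The restrictions of these functions to $J$ generate all the cubes of $\cD_j(C)$ vanishing at the vertex opposite to $(r_i)_i$.

Suppose that no side of $J$ is $\{1,2\}$. Then that opposite vertex is $3\omega$ for some $\omega\in\{0,1\}^\ell$, and $c\pi$ equals $c(\omega)$ on $J$. After $|\omega|$ reflections, restriction to $J$ maps $H$ onto $H_0$. So $J$ contributes $(-1)^{|\omega|}g(c(\omega))$, and these boxes together contribute $\partial g(c)$.

Suppose that $J_i=\{1,2\}$ for some $i$. Then $H$ also contains the function which equals $a$ if $t_i\in\{1,2\}$ and $0$ otherwise, and this is constant on $J$. So restriction maps $H$ onto $C^\ell(\cD_j(C))$. The contribution of $J$ is thus the mean of $\rho$ over all the cubes above $\psi c\pi|_J$, which depends only on $\psi c$.
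\end{proof}

\begin{corollary}\label{cor:real}
Let $\psi\colon B\to Y$ be a compact tower of height $h$, $T\subseteq Y$ compact, and $\rho$ a continuous $\ell$-cocycle on $\psi^{-1}(T)$ with values in a finite-dimensional normed space. There is a continuous $g$ on $\psi^{-1}(T)$ with $\|g\|_\infty\leq(2^\ell+1)^h\|\rho\|_\infty$ such that $\rho(c)-\partial g(c)$ depends only on $\psi c$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:averaging} to the top extension. The function \eqref{eq:g} is continuous and has norm at most $\|\rho\|_\infty$. The difference $\rho-\partial g$ descends to a function on the cubes of the next level, of norm at most $(2^\ell+1)\|\rho\|_\infty$. This function is continuous by compactness. It is a cocycle because, by (N1), cubes with a common face lift to cubes with a common face. Now iterate and add the resulting functions.
\end{proof}

\section{Splitting Lie-fibered nilspaces}\label{sec:finite rank}

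In this section all extensions are between compact nilspaces.

\subsection{The main steps of the proof}

The first ingredient is proven in Subsection \ref{subsec:finite descent}.

\begin{proposition}\label{prop:finite descent}
Let $p\colon X\to B$ be an extension by a torus $A$, and $\psi\colon B\to Y$ a tower with finite groups. There is a finite subgroup $A'\leq A$ such that $X/A'\to B$ is the pullback of an extension of $Y$ by $A/A'$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm:factorization}}]
By Theorem \ref{thm:weak}(2), $f$ is a tower with compact Lie groups. We show by induction on the height that such a tower equals a tower with finite groups followed by a tower with tori, all of degree at most $s$. The exact sequences of Theorem \ref{thm:weak}(2) then give the statement.

Let $p\colon X\to B$ be the top extension and $A$ its group. By induction $B\to Z$ factors as $B\to Y'\to Z$, where the first map has finite groups and the second has tori. The quotient of $A$ by a suitable finite subgroup is a torus. Hence Proposition \ref{prop:finite descent} gives a finite subgroup $A'\leq A$ and an extension $Y\to Y'$ by the torus $A/A'$ with $X/A'\cong B\times_{Y'}Y$. Now $X\to X/A'\to Y$ is a tower with finite groups, and $Y\to Y'\to Z$ is a tower with tori.
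\end{proof}

The second ingredient is a covering homotopy property for cubes.

\begin{lemma}\label{lem:paths}
Let $f\colon X\to Y$ be a fibration with finite fibers between compact nilspaces. Let $u_t$, $0\leq t\leq1$, be a continuous path of configurations in $X$ such that every $fu_t$ is a cube. If one $u_t$ is a cube, then all are.
\end{lemma}

\begin{proof}
The map $f$ is a tower with finite groups. Working upwards from $Y$, we may assume that it is a single extension. The discrepancy of each face of $u_t$ is then a continuous function of $t$ with values in a finite group, so it is constant. Apply Lemma \ref{lem:basic}(1).
\end{proof}

Let $f\colon X\to N/\Lambda$ be a fibration with finite fibers from a compact nilspace onto a toral nilspace, and put $W=f^{-1}(e\Lambda)$. Being a composition of quotients by free actions of finite groups, $f$ is a covering map. Since $N$ is simply connected, there is a unique continuous map
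\begin{equation}\label{eq:Phi}
\Phi\colon N\times W\to X,\qquad f\Phi(g,w)=g\Lambda,\qquad\Phi(e,w)=w.
\end{equation}
Each $\Phi(g,\cdot)$ is a bijection onto $f^{-1}(g\Lambda)$. For $\lambda\in\Lambda$ put $\theta(\lambda)=\Phi(\lambda,\cdot)$.

\begin{proposition}\label{prop:flat}
The map $\theta$ is a monodromy, and $\Phi$ induces an isomorphism $N\times_\theta W\cong X$. Let $\Lambda'\subseteq\ker\theta$ be a normal subgroup of finite index in $\Lambda$. Then $\Lambda/\Lambda'$ acts by $1$-translations on $N/\Lambda'$ and on $W$, freely on $N/\Lambda'$. Moreover, $\Phi$ induces a fibration $N/\Lambda'\times W\to X$ whose fibers are the orbits of the diagonal action.
\end{proposition}

\begin{proof}
Let $\gamma\in\HK^k(N_\bullet)$ and let $v$ be any $k$-dimensional configuration in $W$. We claim that
\begin{equation}\label{eq:cubes}
\Phi(\gamma,v)\in C^k(X)\quad\Longleftrightarrow\quad v\in C^k(W).
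\end{equation}
The group $\HK^k(N_\bullet)$ is generated by path-connected subgroups, so it contains a path $\gamma_t$ from the identity to $\gamma$. The path $\Phi(\gamma_t,v)$ joins $v$ to $\Phi(\gamma,v)$ and lies above the cubes $\gamma_t\Lambda$. So the claim follows from Lemma \ref{lem:paths}.

For $\lambda\in\Lambda$ and $w\in W$ we have
$$\Phi(g\lambda,w)=\Phi(g,\theta(\lambda)w),$$
since both sides are lifts of $g\mapsto g\Lambda$ and agree at $g=e$. In particular $\theta$ is a homomorphism. Let $\lambda\in\Lambda\cap N_i$ and let $F$ be a face of codimension $i$. Taking $\gamma=[\lambda]_F$ in \eqref{eq:cubes} shows that $\theta(\lambda)$ is an $i$-translation.

Thus $\Phi$ induces a continuous bijection from the compact space $N\times_\theta W$ onto $X$. Every cube of $X$ lies above some $\gamma\Lambda$ and hence has the form $\Phi(\gamma,v)$. By \eqref{eq:cubes} the bijection is an isomorphism.

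Likewise, \eqref{eq:cubes} shows that $(g\Lambda',w)\mapsto(g\Lambda',\Phi(g,w))$ is an isomorphism
$$N/\Lambda'\times W\cong N/\Lambda'\times_{N/\Lambda}X.$$
The maps from $N$ to $N/\Lambda'$ and to $N/\Lambda$ are fibrations \cite[Proposition A.17]{GMVI}, so by (N4) $N/\Lambda'\to N/\Lambda$ is one. Hence so is its pullback $N/\Lambda'\times W\to X$. The fibers of the latter are the orbits of $\lambda.(g\Lambda',w)=(g\lambda^{-1}\Lambda',\theta(\lambda)w)$. On $N/\Lambda'$ this action of $\Lambda/\Lambda'$ is free. It is by translations because $\gamma[\lambda^{-1}]_F\in\HK^k(N_\bullet)$ for every face $F$ of codimension $1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:finite rank}}]
Theorem \ref{thm:factorization} for $X\to\{\ast\}$ gives a fibration with finite fibers onto a toral $s$-nilspace. Statements (1) and (2) follow from Proposition \ref{prop:flat}.

Conversely, let $X=N\times_\theta W$ and let $\Phi\colon N\times W\to X$ be the quotient map. We check \eqref{eq:cubes}. One implication is the definition of the cubes of $X$. For the other, suppose that $\Phi(\gamma,v)=\Phi(\gamma',v')$ with $\gamma,\gamma',v'$ cubes. Then $\mu=\gamma^{-1}\gamma'$ is a Host--Kra cube with values in $\Lambda$, and $v=\theta(\mu)v'$. In the factorization of $\mu$ along the faces through $\one$ \cite[Lemma 2.2.5]{Can17b}, the coefficients are words in the values of $\mu$. So $\mu$ is a product of terms $[\lambda]_F$ with $\lambda\in\Lambda\cap N_{{\rm codim}\,F}$. Since $\theta$ is a monodromy, $v$ is a cube.

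By \eqref{eq:cubes}, the cubes and the corners of $X$ above a given cube of $N/\Lambda$ correspond to those of $W$. So $X\to N/\Lambda$ is a fibration with fibers isomorphic to $W$, and $X$ is an $s$-nilspace. As the quotient of $N/\ker\theta\times W$ by a finite group, it is compact and has closed cube sets. It is Lie-fibered by Theorem \ref{thm:weak}(2).
\end{proof}

\subsection{Descent along finite fibers}\label{subsec:finite descent}

\begin{proof}[Proof of Proposition \ref{prop:finite descent}]
A quotient of a torus by a finite subgroup is a torus, and pullbacks commute with such quotients. By induction on the height we may therefore assume that $\psi$ is a single extension, with finite group $C$. Let $\ell-1$ be the degree of $p$ and put $m=|C|^{4^\ell}$ and $\bar X=X/A[m]$. By Lemma \ref{lem:descent} it suffices to find a flat connection on $\bar X$ along $\psi$.

Choose any section $\sigma\colon B\to X$, not necessarily continuous. By Lemma \ref{lem:basic}(2), $\rho(c)=D(\sigma c)$ is an $\ell$-cocycle. Let $g\colon B\to A/A[m]$ be given by \eqref{eq:g} in situation (b), and consider the section $\bar\sigma=\sigma-g$ of $\bar X$. By Lemma \ref{lem:averaging},
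$$D(\bar\sigma c)=\rho(c)-\partial g(c)$$
depends only on $\psi c$. For $\psi b=\psi b'$ and $a\in A/A[m]$ define
$$\nabla(\bar\sigma(b)+a,b')=\bar\sigma(b')+a.$$
This map satisfies \eqref{eq:connection} and the identity of flatness. If $c,c'$ are cubes of $B$ with $\psi c=\psi c'$, then the configurations $\bar\sigma c+\alpha$ and $\bar\sigma c'+\alpha$ have the same discrepancy on every $\ell$-dimensional face. So $\nabla$ sends cubes to cubes.

To prove continuity, we show that $\nabla$ does not depend on $\sigma$. Replace $\sigma$ by $\sigma+h$, where $h\colon B\to A$. For $\omega\neq\zero$ the evaluation $\alpha\mapsto\alpha(\omega)$ maps $H_0$ onto $C$. Hence $g(b)$ increases by
$$\bE_{\alpha\in H_0}\sum_\omega(-1)^{|\omega|}h(b+\alpha(\omega))=h(b)-\bE_{a\in C}\,h(b+a).$$
Thus $\bar\sigma(b)$ increases by $\bE_{a\in C}\,h(b+a)$. This is constant on the fibers of $\psi$, so $\nabla$ is unchanged.

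Now fix a fiber of $\psi$. It is finite, so by Lemma \ref{lem:basic}(4) we may choose $\sigma$ continuous on a $C$-invariant open set containing it. On this set $g$ and $\bar\sigma$ are continuous, and hence $\nabla$ is continuous above it.
\end{proof}

\section{Splitting compact nilspaces}\label{sec:compact}

\begin{proof}[{\bf Proof of Theorem \ref{thm:compact}}]
By Theorem \ref{thm:known}(1), write $X=\varprojlim X^n$ with Lie-fibered $X^n$, fibrations $\chi_n\colon X^{n+1}\to X^n$, and $X^0=\{\ast\}$. We construct toral nilspaces $Y^n$, fibrations $f_n\colon X^n\to Y^n$ with finite fibers, and fibrations $h_n\colon Y^{n+1}\to Y^n$ such that
$$h_nf_{n+1}=f_n\chi_n.$$
Take $Y^0=\{\ast\}$. Given $f_n$, apply Theorem \ref{thm:factorization} to $f_n\chi_n$. The resulting $Y^{n+1}$ is toral, because $A_j(Y^{n+1})$ is an extension of the torus $A_j(Y^n)$ by the torus $A_j(h_n)$.

Fix a point of $X$. Write $Y^n=N^n/\Lambda^n$, conjugating the lattice so that the image of this point is the identity coset. Let $W^n$, $\Phi_n$ and $\theta_n$ be attached to $f_n$ as in \eqref{eq:Phi}. Then $\chi_n(W^{n+1})\subseteq W^n$. Let $\tilde h_n\colon N^{n+1}\to N^n$ be the continuous lift of $h_n$ with $\tilde h_n(e)=e$. It maps $\Lambda^{n+1}$ into $\Lambda^n$, and uniqueness of lifts gives
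\begin{equation}\label{eq:compatible}
\tilde h_n(g\lambda)=\tilde h_n(g)\tilde h_n(\lambda),\qquad \chi_n\Phi_{n+1}(g,w)=\Phi_n(\tilde h_n(g),\chi_nw)
\end{equation}
for $g\in N^{n+1}$, $\lambda\in\Lambda^{n+1}$ and $w\in W^{n+1}$. In particular $\tilde h_n$ is a homomorphism on $\Lambda^{n+1}$. Define normal subgroups $\Gamma^n$ of finite index in $\Lambda^n$ by
$$\Gamma^0=\Lambda^0,\qquad\Gamma^{n+1}=\ker\theta_{n+1}\cap\tilde h_n^{-1}(\Gamma^n).$$
Put $\widehat Y^n=N^n/\Gamma^n$ and $\Delta^n=\Lambda^n/\Gamma^n$. Then $\tilde h_n$ induces a homomorphism $\Delta^{n+1}\to\Delta^n$ and a continuous map $\hat h_n\colon\widehat Y^{n+1}\to\widehat Y^n$.

The map $\hat h_n$ is a morphism. Indeed, a cube of $\widehat Y^{n+1}$ is joined to a constant cube by a path of cubes $c_t$. The configurations $\hat h_nc_t$ lie above cubes of $Y^n$, since $h_n$ is a morphism. So Lemma \ref{lem:paths} applies to the fibration $\widehat Y^n\to Y^n$.

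By Proposition \ref{prop:flat} and \eqref{eq:compatible}, we obtain an inverse system of fibrations $\widehat Y^n\times W^n\to X^n$, compatible with the actions of the groups $\Delta^n$. Let $\widehat Y$, $W$ and $\Delta$ be the inverse limits. The completions of a given corner at level $n$ form a nonempty compact set, and an inverse limit of such sets is nonempty. Hence $\widehat Y$ and $W$ are compact $s$-nilspaces. The same argument, applied to the completions above a given cube, shows that $\widehat Y\times W\to X$ is a fibration.

The group $\Delta$ acts on both factors by translations, and freely on $\widehat Y$. Two points with the same image in $X$ differ at level $n$ by a unique element of $\Delta^n$. By uniqueness these elements define an element of $\Delta$. So the fibers are the orbits.
\end{proof}

\section{Approximating by Lie-fibered nilspaces}\label{sec:GY}

\subsection{The main steps of the proof}

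Over a noncompact base, the fibers of an approximation can be made small only above a given compact set. So the cocycle equations can at first be solved only there. The following notion deals with this difficulty. Fix $s\geq1$.

\begin{definition}
A compact subset $K$ of a locally compact nilspace $Y$ is {\bf determining} if the following holds for every tower $q\colon R\to Y$ and every locally compact $s$-nilspace $Z$. Every continuous morphism $q^{-1}(K)\to Z$ extends to exactly one continuous morphism $R\to Z$.
\end{definition}

\begin{proposition}\label{prop:determining}
Every compact subset of a Lie-fibered nilspace lies in a determining set.
\end{proposition}

Call a map on $X$ {\bf $(L,\varepsilon)$-fine} if each of its fibers that meets $L$ has diameter less than $\varepsilon$. A locally compact $s$-nilspace $X$ is {\bf approximable} if, for every compact $L\subseteq X$ and $\varepsilon>0$, there is an $(L,\varepsilon)$-fine compact tower of height at most $s$ from $X$ onto a Lie-fibered $s$-nilspace.

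\begin{proposition}\label{prop:small descent}
Let $B$ be an approximable $(s-1)$-nilspace and $p\colon X\to B$ an extension of degree $s$ by an abelian Lie group. Let $L\subseteq X$ be compact and $\varepsilon>0$. Then there are a compact tower $\psi$ of height at most $s-1$ from $B$ onto a Lie-fibered $(s-1)$-nilspace, and a flat connection along $\psi$, such that the classes of the points of $L$ have diameter less than $\varepsilon$.
\end{proposition}

These propositions are proven in Subsections \ref{subsec:extending} and \ref{subsec:small descent}. We also need a familiar rigidity property; compare \cite[Theorem 5.2]{GMVII}.

\begin{lemma}\label{lem:small}
Let $A$ be an abelian Lie group and $j\geq1$. There is a neighborhood $U$ of $0$ in $A$ such that every morphism $h$ from a locally compact nilspace $R$ to $\cD_j(A)$ with values in $U$ is constant.
\end{lemma}

\begin{proof}
Let $U=\exp U_0$, where $U_0$ is a ball around $0$ in the Lie algebra $\mathfrak a$ such that $\exp$ is injective on $2^{j+1}U_0$. Then $\log h$ is a bounded morphism into $\cD_j(\mathfrak a)$. For $x\in R$ and $a$ in the top structure group of $R$, the sequence $n\mapsto\log h(x+na)$ is a bounded polynomial, hence constant. So $h$ descends to the next factor of $R$, and we conclude by induction on the degree.
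\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:GY}}]
We induct on $s$, the case $s=0$ being trivial. Let $p\colon X\to B=X_{s-1}$ be the top extension and $A$ its group.

\emph{Step 1: a compactly generated $X$ is approximable.} Let $L$ and $\varepsilon$ be given. Every neighborhood of $0$ in $A$ contains a compact subgroup $C$ such that $A/C$ is a Lie group. Choose $C$ so that $X\to X/C$ is $(L,\varepsilon)$-fine, and let $\bar L$ be the image of $L$. As this map is proper, there is $\delta>0$ such that its composition with any $(\bar L,\delta)$-fine map is still $(L,\varepsilon)$-fine.

By induction $B$ is approximable. Proposition \ref{prop:small descent} and Lemma \ref{lem:descent} give an $(\bar L,\delta)$-fine compact tower $X/C\to X'$ of height at most $s-1$. Here $X'$ is an extension of degree $s$ of a Lie-fibered $(s-1)$-nilspace by $A/C$, so it is Lie-fibered. The tower $X\to X/C\to X'$ is as required.

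\emph{Step 2: proof of (2).} Let $\psi\colon X\to Y$ be a compact tower onto a Lie-fibered $s$-nilspace. Let $K\subseteq Y$ be determining and put $T=\psi^{-1}(K)$. We claim that, for small $\varepsilon$, the map $\psi$ factors through every $(T,\varepsilon)$-fine compact tower $\psi'\colon X\to Y'$.

Let $\psi_j\colon X\to Y_j$ be the maps induced by $\psi$. Let $x\in T$ and let $S$ be the fiber of $\psi'$ through $x$. If $\psi_{j-1}$ is constant on $S$, then $x'\mapsto\psi_j(x')-\psi_j(x)$ is a morphism $S\to\cD_j(A_j(Y))$. By compactness of $T$, its values lie in the neighborhood of Lemma \ref{lem:small} once $\varepsilon$ is small, independently of $x$ and $\psi'$. So it vanishes, and by induction on $j$ the map $\psi$ is constant on $S$. Thus the morphisms $(x,x')\mapsto\psi(x)$ and $(x,x')\mapsto\psi(x')$ on $X\times_{Y'}X$ agree when $\psi(x)\in K$. The first of them is a tower onto $Y$ and $K$ is determining, so they agree everywhere. This proves the claim.

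Choose compact sets $L_n$ increasing to $X$. By Step 1 and the claim, there are $(L_n,1/n)$-fine compact towers $X\to Y^n$ onto Lie-fibered nilspaces, each factoring through the next. The connecting maps are continuous and proper, and they are fibrations by (N4). The map $X\to\varprojlim Y^n$ is injective by fineness and surjective by compactness of the fibers. Being proper, it is a homeomorphism. Finally, suppose that the images of a configuration $u$ in all the $Y^n$ are cubes. Lifting them gives cubes of $X$ which converge to $u$, by fineness. So $u$ is a cube.

\emph{Step 3: proof of (1).} Let $L\subseteq X$ be compact. By induction $p(L)$ lies in an open and closed compactly generated subnilspace of $B$. Replacing $X$ by its preimage, we may assume that $B$ is compactly generated. By Step 1 there is a compact tower $\psi\colon B\to Y$ with $Y$ Lie-fibered. Choose a determining set $K\supseteq\psi p(L)$ and put $T=\psi^{-1}(K)$. As $p$ is open, there is a compact set $L'\supseteq L$ with $p(L')=T$.

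The discrepancies of the configurations in $L'$ lying above cubes form a compact subset of $A$. Let $A'$ be an open compactly generated subgroup containing it. In particular $A'$ contains the differences between points of $L'$ in one fiber. So the image of $L'$ in $X/A'$ is the image of a section $\sigma$ over $T$. This section is continuous by compactness, and it is a morphism by Lemma \ref{lem:basic}(1). Since $K$ is determining, $\sigma$ extends to a morphism $B\to X/A'$, which by uniqueness is again a section.

The image $\sigma(B)$ is open and closed, because differences are continuous and $A/A'$ is discrete. So its preimage $X'$ in $X$ is open and closed, and it contains $L$. With the induced cubes, $X'$ is the pullback of $X\to X/A'$ along $\sigma$. It is thus an extension of degree $s$ of $B$ by $A'$, and hence compactly generated.
\end{proof}

\subsection{Extending morphisms from compact sets}\label{subsec:extending}

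In this subsection we prove Proposition \ref{prop:determining}. Call a subset $S$ of a nilspace {\bf complete} if it contains the vertex $c(\one)$ of every $(s+1)$-cube $c$ whose other vertices lie in $S$. A set {\bf generates} if no proper complete subset contains it. The set on which two morphisms into an $s$-nilspace agree is complete. So such morphisms are equal if they agree on a generating set.

\begin{lemma}\label{lem:generation}
The preimage of a generating set under a fibration generates. The top of a tower over a point with compactly generated groups has a compact generating set.
\end{lemma}

\begin{proof}
Let $q\colon R\to Y$ be a fibration and $S\subseteq R$ complete. Cubes lift with a prescribed vertex by (N1), so $\{y:q^{-1}(y)\subseteq S\}$ is complete. This proves the first assertion.

For the second, let $p\colon E\to B$ be an extension by $A$ and let $K$ be a compact set generating $B$. Choose a compact $L\subseteq E$ with $p(L)=K$, and a compact symmetric set $\Sigma\ni0$ generating the group $A$. Write $\Sigma_m$ for its $m$-fold sumset. For $m>s$, a point $x+a_1+\cdots+a_m$ of $L+\Sigma_m$ is the vertex $\one$ of the cube
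$$\omega\mapsto x+\sum_{i\leq s+1}\omega_ia_i+\sum_{i>s+1}a_i,$$
whose other vertices lie in $L+\Sigma_{m-1}$. So a complete set containing $L+\Sigma_s$ contains $p^{-1}(K)$, and hence equals $E$. Now induct on the height.
\end{proof}

Extending morphisms on $\bZ^n$ by completing corners is a known device; see \cite[Appendix A]{CGSp}. We need it for an arbitrary tower over a free nilspace $F$. Let $Q_M\subseteq F$ be the set of points all of whose coordinates lie in $[-M,M]$.

\begin{lemma}\label{lem:box}
Let $q\colon R\to F$ be a tower over a free nilspace, $Z$ an $s$-nilspace, and $M\geq s+1$ an integer. Every morphism $P\colon q^{-1}(Q_M)\to Z$ extends to a morphism $R\to Z$.
\end{lemma}

\begin{proof}
We free one coordinate at a time. Write $F=F'\times\cD_w(\bK)$ with $\bK=\bZ$ or $\bR$, and $q=(q',\tau)$. Fix $\Omega\subseteq F'$ and put $R(I)=\{x:q'x\in\Omega,\ \tau x\in I\}$. It suffices to extend a morphism $P$ from $R([-M,M])$ to $R(\bK)$. Let $e=(0,1)\in F$.

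Call a cube $c$ of $R$ {\bf elementary} if
$$\tau c(\omega)=t+\sum_ih_i\prod_{l\in I_i}\omega_l,$$
where $|h_i|\leq1$ and the sets $I_i$ are nonempty and pairwise disjoint. Faces of elementary cubes are elementary. On an elementary cube of dimension at most $s+1$, the function $\tau$ varies by at most $s+1$. Call a map $R(I)\to Z$ {\bf good} if it sends elementary cubes to cubes.

\emph{A good map $P$ on $R([a,b])$, where $b-a\geq2s+2$, extends to a good map on $R([a,b+1])$.} Let $x\in R([a+s+1,b+1])$. A {\bf ladder} at $x$ is an $(s+1)$-cube $u$ with
$$u(\one)=x,\qquad qu(\omega)=qx-(s+1-|\omega|)e.$$
Ladders exist by (N1) and are elementary. The vertices of $u$ other than $x$ lie in $R([a,b])$, and their images under $P$ form a corner. Let $P_u\in Z$ be the point completing it. If $\tau x\leq b$, then $P_u=P(x)$.

Let $\tau x>b$ and let $u,u'$ be two ladders at $x$. By (N1) there is a $(2s+2)$-cube $v$ with $v(\cdot,\one)=u$, $v(\one,\cdot)=u'$ and
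$$qv(\omega,\omega')=qx-(2s+2-|\omega|-|\omega'|)e.$$
It is elementary, and all its vertices but $x$ lie in $R([a,b])$. Their images under $P$ form a corner. A completion of this corner restricts to completions of the corners of $Pu$ and $Pu'$. Hence $P_u=P_{u'}$, and we define $P(x)$ to be this point.

Let $c$ be an elementary cube in $R([a,b+1])$. To show that $Pc$ is a cube, we may assume by (N2) that $c$ has dimension at most $s+1$. We may also assume that it does not lie in $R([a,b])$. Then $\tau c>b-s-1\geq a+s+1$. By (N1) there is a cube $v(\nu,\omega)$, where $\omega\in\{0,1\}^{s+1}$, with
$$v(\nu,\one)=c(\nu),\qquad qv(\nu,\omega)=qc(\nu)-(s+1-|\omega|)e.$$
It is elementary, and its faces $\{\omega_i=0\}$ lie in $R([a,b])$. By (N1), the restriction of $Pv$ to the union of these faces extends to a cube $z$ of $Z$. Each $v(\nu,\cdot)$ is a ladder at $c(\nu)$, so $z(\nu,\one)=P(c(\nu))$. Thus $Pc$ is a face of $z$, which proves the assertion.

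The same argument extends $P$ to the left. By iteration we obtain a good map $P$ on $R(\bK)$.

\emph{A good map on $R(\bK)$ is a morphism.} Let $c$ be any cube in $R(\bK)$. Splitting large coefficients into several terms, write
$$\tau c(\nu)=t+\sum_ih_i\prod_{l\in J_i}\nu_l,\qquad|h_i|\leq1,\quad1\leq|J_i|\leq w.$$
Introduce a new variable $\omega_{i,l}$ for each $i$ and $l\in J_i$. Consider the cube of $F$
$$d(\nu,\omega)=\Big(q'c(\nu),\ t+\sum_ih_i\prod_{l\in J_i}\omega_{i,l}\Big),$$
and the map $\iota(\nu)=(\nu,\omega)$ given by $\omega_{i,l}=\nu_l$. Then $d\iota=qc$. There is a cube $v$ above $d$ with $v\iota=c$. Indeed, through each extension of the tower we lift arbitrarily, and then correct the values along $\iota$ by adding a cube of the relevant $\cD_j(A)$ that depends on $\nu$ alone. The cube $v$ is elementary and lies in $R(\bK)$. So $Pv$ is a cube, and hence so is $Pc=Pv\iota$.
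\end{proof}

\begin{lemma}\label{lem:continuity}
Let $P\colon R\to Z$ be a morphism from a locally compact nilspace to a locally compact $s$-nilspace. The set of points at which $P$ is continuous is complete.
\end{lemma}

\begin{proof}
Let $c$ be an $(s+1)$-cube such that $P$ is continuous at $c(\omega)$ for all $\omega\neq\one$, and let $x_i\to c(\one)$. There are cubes $c_i\to c$ with $c_i(\one)=x_i$. To construct them, choose the values $c_i(\omega)$ in order of decreasing $|\omega|$. Each value completes a reflected corner on the face $\{\nu\geq\omega\}$, and by the openness axiom it can be chosen to converge to $c(\omega)$.

The corners of $Pc_i$ converge to the corner of $Pc$. In $Z$ the restriction from $(s+1)$-cubes to corners is an open bijection, so completion is continuous. Hence $P(x_i)\to P(c(\one))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:determining}]
Let $Y$ be a Lie-fibered $r$-nilspace. We first recall from the proof of \cite[Theorem 4.4]{CGS23} that there is a tower $\varphi\colon F\to Y$ with finitely generated discrete groups, where $F$ is a free $r$-nilspace. Indeed, let $F'\to Y_{r-1}$ be such a tower. Its pullback to $Y$ has top $F'\times_{Y_{r-1}}Y$, which is isomorphic to $F'\times\cD_r(A_r(Y))$ by Theorem \ref{thm:known}(3). It remains to write $A_r(Y)$ as the quotient of some $\bZ^a\times\bR^b$ by a discrete subgroup.

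By Lemma \ref{lem:generation}, the nilspaces $Y$ and $F\times_YF$ have compact generating sets $K_1$ and $K_2$. Choose $M\geq s+1$ so large that $K_2\subseteq Q_M\times Q_M$, and that the interior of $K=\varphi(Q_M)$ contains $K_1$ and the given compact set. This is possible since $\varphi$ is open and onto. We show that $K$ is determining.

Let $q\colon R\to Y$ be a tower and $P\colon q^{-1}(K)\to Z$ a continuous morphism. An extension of $P$ is unique, since $q^{-1}(K)$ generates. For existence, apply Lemma \ref{lem:box} to the tower $R\times_YF\to F$. It gives a morphism $\widetilde P\colon R\times_YF\to Z$ with $\widetilde P(x,t)=P(x)$ for $t\in Q_M$. On $R\times_Y(F\times_YF)$, the morphisms $\widetilde P(x,t)$ and $\widetilde P(x,t')$ agree above $K_2$, and hence everywhere. So $\widetilde P$ descends to a map $R\to Z$ extending $P$. This map is a morphism, because cubes of $R$ lift to $R\times_YF$. It is continuous at every point of the generating set $q^{-1}(K_1)$, and so everywhere by Lemma \ref{lem:continuity}.
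\end{proof}

\subsection{Descent along small fibers}\label{subsec:small descent}

\begin{proof}[Proof of Proposition \ref{prop:small descent}]
Let $A$ be the group of $p$. Fix a compact tower $\psi_0\colon B\to Y^0$ with $Y^0$ Lie-fibered. Choose determining sets $K_0,K\subseteq Y^0$ such that $K_0$ contains $\psi_0p(L)$ and lies in the interior of $K$. Put $T_0=\psi_0^{-1}(K_0)$ and $T=\psi_0^{-1}(K)$. For $n\geq1$, let $\psi_n\colon B\to Y^n$ be a $(T,1/n)$-fine compact tower of height at most $s-1$ onto a Lie-fibered $(s-1)$-nilspace. We show that $\psi_n$ is as required for all large $n$.

\emph{An approximate connection.} Cover $T$ by finitely many open sets carrying continuous sections $\tau_i$ of $p$, and choose a subordinate partition of unity $\chi_i$ on $T$. Put $\sigma_i(x,b)=\tau_i(b)+(x-\tau_i(px))$. Let $px\in T$ and $d(px,b)\leq\eta$, where $\eta>0$ is small. The points $\sigma_i(x,b)$ with $px\in\operatorname{supp}\chi_i$ are then defined, lie above $b$, and have uniformly small differences. So the convex combination
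$$\sigma(x,b)=\sum_i\chi_i(px)\,\sigma_i(x,b)$$
makes sense in an exponential chart. The map $\sigma$ is continuous and satisfies \eqref{eq:connection}.

\emph{A connection above $T$.} Let $c,c'$ be $(s+1)$-cubes of $B$, with $c$ in $T$ and $c'$ within $\eta$ of $c$ at every vertex. For small $\eta$ such pairs form a compact set. Put
$$\rho(c,c')=D(\sigma(u,c'))-D(u),$$
where $u$ is any configuration above $c$. By equivariance of $\sigma$ this does not depend on $u$. It is continuous since $p$ is open, it is additive by Lemma \ref{lem:basic}(2), and it vanishes when $c=c'$.

Let $S_n=\{(b,b')\in B\times_{Y^n}B:b\in T\}$. This is the preimage of $T$ under the first projection, which is a compact tower of height at most $s-1$. The restrictions of $\rho$ to the cubes of $S_n$ tend to $0$ uniformly. So for large $n$, $\log\rho$ is a continuous cocycle on $S_n$ with values in the Lie algebra of $A$. Corollary \ref{cor:real} gives continuous functions $g_n$ on $S_n$, tending to $0$ uniformly, such that $\log\rho(c,c')-\partial g_n(c,c')$ depends only on $c$. Subtracting $g_n(b,b)$ from $g_n(b,b')$, we may assume that $g_n$ vanishes on the diagonal. Taking $c'=c$ then shows that $\log\rho=\partial g_n$. For $(px,b)\in S_n$ define
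\begin{equation}\label{eq:nabla}
\nabla_n(x,b)=\sigma(x,b)-\exp g_n(px,b).
\end{equation}
This map is continuous and satisfies \eqref{eq:connection}. It sends $(s+1)$-cubes to configurations of discrepancy $0$, so it is a morphism by Lemma \ref{lem:basic}(1).

\emph{A global connection.} The domain of \eqref{eq:nabla} is the preimage of $K$ under the tower
$$X\times_{Y^n}B\to X\to B\to Y^0.$$
As $K$ is determining and $X$ is an $s$-nilspace, $\nabla_n$ extends to a continuous morphism on $X\times_{Y^n}B$. Each identity in \eqref{eq:connection}, with $a$ fixed, is an equality of morphisms into an $s$-nilspace which holds above $K$. So it holds everywhere.

\emph{Flatness.} The formula
$$h_n(x,b,b')=\nabla_n(\nabla_n(x,b),b')-\nabla_n(x,b')$$
defines a morphism $X\times_{Y^n}B\times_{Y^n}B\to\cD_s(A)$, which depends on $x$ only through $px$. Let $px\in T_0$. For large $n$ the fiber of $\psi_n$ through $px$ lies in $T$, so all terms are given by \eqref{eq:nabla}. By compactness $h_n$ tends to $0$ uniformly on such triples. For fixed $x$, the pair $(b,b')$ ranges over a compact nilspace. Hence Lemma \ref{lem:small} gives $h_n(x,b,b')=h_n(x,px,px)=0$ once $n$ is large, independently of $x$. Since $K_0$ is determining, $h_n$ vanishes everywhere.

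Finally, \eqref{eq:nabla} shows that the diameters of the classes of the points of $L$ tend to $0$ uniformly.
\end{proof}

We end by showing that the passage to an open subnilspace in Theorem \ref{thm:GY} is necessary.

\begin{example}\label{ex:not proLie}
Let $U=\bigoplus_\bN\bZ$ be discrete, $V=\prod_\bN\bZ/2\bZ$ compact, and $B=\cD_1(U\times V)$. Let $X\to B$ be the pullback of the extension $\cD_2(\bZ/4\bZ)\to\cD_2(\bZ/2\bZ)$ along $(u,v)\mapsto\sum_iu_iv_i$. Then $X$ is a locally compact $2$-nilspace.

Suppose that $X$ is an inverse limit, along fibrations, of nilspaces whose structure groups are Lie groups, not necessarily compactly generated. One of the fibrations $X\to Y$ is then an isomorphism on the top structure group $\bZ/2\bZ$. So $X\to B$ is the pullback of $Y\to Y_1$ along a continuous affine map $B\to Y_1$. Lie groups have no small subgroups, so this map is invariant under $(0,e_i)$ for all large $i$, where $e_i$ is the $i$-th unit vector.

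The extension has a morphism section over $\bZ e_i\times\{0\}$, and therefore also over $\bZ e_i\times\{0,e_i\}$. This gives a quadratic map $P\colon\bZ\times\bZ/2\bZ\to\bZ/4\bZ$ with $P(u,v)\equiv uv\pmod2$. The second difference of $P$ in the directions $(1,0)$ and $(0,1)$ is odd. But it is annihilated by $2$, since second differences of $P$ are bilinear. This is a contradiction.
\end{example}

\end{document}
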